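# Finite model reasoning over bounded-treewidth existential rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontology-based query answering is decidable for existential rules whose chase has bounded treewidth, provided that infinite models are admitted. Such rules were recently shown not to be finitely controllable, which raises the question of whether query answering over their finite models is decidable. We show that it is not. Undecidability holds for one fixed ontology that uses predicates of arity at most two and belongs to the pieceful class, a small subclass of the bounded-treewidth rules. We then determine exactly what the finite semantics can express: pieceful ontologies define all homomorphism-closed properties of databases with a recursively enumerable complement, and nothing else. For arbitrary existential rules, we characterize the pairs of properties that one query can define under the two semantics. The main tool is a rewriting built around a rule whose critical instances are never used by the chase and cannot be avoided by a finite model.

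## 1 Introduction

In ontology-based query answering (OBQA), a Boolean query $q$ is posed against a database $D$ together with an ontology $\Sigma$. The usual task is to decide whether $q$ holds in all models of $D\cup\Sigma$, written $D\cup\Sigma\models q$. When the world being described is known to be finite, only finite models should count, and we write $D\cup\Sigma\models_{\mathsf{fin}}q$. An ontology for which the two notions always agree is *finitely controllable*.

For existential rules both problems are undecidable in general. The best-known syntactic restrictions give decidability and finite controllability together. This was proved for inclusion dependencies by Rosati (2011), for guarded rules by Bárány, Gottlob and Otto (2014), for sticky rules by Gogacz and Marcinkowski (2017), and for shy rules by Amendola, Leone and Manna (2017).

The last of these proofs compiles constants and equalities into predicate names, and then divides the resulting rules into *active* ones and *harmless* ones, the latter being never used by the chase. A finite model of the active rules is finally repaired, by renaming terms, so that no harmless rule applies in it.

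Guardedness is one instance of a more general reason for decidability, namely that the chase has bounded treewidth (Calì, Gottlob and Kifer 2013; Baget, Leclère, Mugnier and Salvat 2011). The resulting class $\mathsf{bts}$ contains the *greedy* ontologies (Baget, Mugnier, Rudolph and Thomazo 2011), which in turn contain the *pieceful* ones (Buron, Mugnier and Thomazo 2021). Ostropolski-Nalewaja and Thomazo (2026) have just shown that a pieceful ontology need not be finitely controllable.

A failure of finite controllability does not by itself rule out finite model reasoning. The two semantics also differ for unary inclusion dependencies with functional dependencies (Amarilli and Benedikt 2020), for guarded two-variable logic with counting (Pratt-Hartmann 2009), and for several description logics with transitivity (Gogacz, Ibáñez-García and Murlak 2018). In all these cases the finite semantics is decidable. To our knowledge, this question has not been settled for $\mathsf{bts}$ or for the two subclasses above. Our main result answers it, and identifies the full power of the finite semantics.

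**Theorem 1.1.** *A set of databases is defined under finite models by a pieceful ontology and a query if, and only if, it is closed under homomorphisms and co-recursively enumerable. Moreover, finite-model OBQA is undecidable for a fixed atomic query and a fixed pieceful ontology whose predicates have arity at most two.*

In Section 3 we design rules that resemble harmless ones but that no finite repair can avoid. They yield the *gated rewriting*, which turns every ontology into a pieceful one with the same finite-model answers. In the same section we show that the method of active and harmless rules still succeeds when guards cover variables rather than just their values.

In Section 4 we construct ontologies with prescribed answers under both semantics. This gives Theorem 1.1 and also the following description of how far apart the semantics can be.

**Theorem 1.2.** *Let $P$ and $Q$ be sets of databases over a schema. Some ontology and query define $P$ under arbitrary models and $Q$ under finite models if, and only if, both sets are closed under homomorphisms, $P\subseteq Q$, $P$ is recursively enumerable, and $Q$ is co-recursively enumerable.*

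## 2 Ontology-based query answering

***Basics.*** Terms are constants, nulls or variables. An *instance* $I$ is a set of atoms over constants and nulls, and $\mathit{dom}(I)$ is its set of terms. A *database* is a finite nonempty instance without nulls. For databases, $D\to D'$ means that some map from $\mathit{dom}(D)$ to $\mathit{dom}(D')$ sends every atom of $D$ to an atom of $D'$. Such a map may rename and identify constants. We write $[n]=\{0,\dots,n\}$, and abbreviate recursively enumerable to r.e.

***Syntax.*** A *rule* has the form $\phi(\mathbf X,\mathbf Y)\to\exists\mathbf Z\,p(\mathbf X,\mathbf Z)$. Its body $\phi$ is a conjunction of atoms, and its head is one atom. The variables $\mathbf X$ shared by body and head form the *frontier*. It is a *Datalog* rule if $\mathbf Z$ is empty. An *ontology* is a finite set of rules, and a *query* is a union of Boolean conjunctive queries. Rules and queries contain no constants, and every rule body contains a variable.

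***Semantics.*** A *model* of $D\cup\Sigma$ is an instance that contains $D$ and satisfies every rule of $\Sigma$. A model that does not satisfy $q$ is a *countermodel*. Thus $D\cup\Sigma\models q$ says that there is no countermodel, and $D\cup\Sigma\models_{\mathsf{fin}}q$ says that there is no finite one.

***The chase.*** A *trigger* $\langle\rho,h\rangle$ consists of a rule and a homomorphism from its body to an instance. Applying it adds the head, with fresh nulls for the existential variables. A *derivation* from $D$ is a sequence of such steps, and the added atoms are called *derived*. The *chase* is the result of a derivation that applies every trigger exactly once. It is a model of $D\cup\Sigma$, and it satisfies $q$ exactly when $D\cup\Sigma\models q$.

***Ontology-mediated queries.*** A *schema* $\mathcal S$ is a finite set of predicates of positive arity. An *ontology-mediated query* (OMQ) is a triple $O=(\mathcal S,\Sigma,q)$. It defines two sets of $\mathcal S$-databases:
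$$\mathit{ans}(O)=\{D: D\cup\Sigma\models q\},\qquad \mathit{ans}_{\mathsf{fin}}(O)=\{D: D\cup\Sigma\models_{\mathsf{fin}}q\}.$$
We call $O$ finitely controllable if they coincide.

We may assume that the predicates of $\mathcal S$ do not occur in rule heads. To achieve this, rename each $R\in\mathcal S$ to $R'$ in $\Sigma$ and $q$, and add $R(\mathbf X)\to R'(\mathbf X)$. Neither set changes.

A set $Q$ of databases is *closed under homomorphisms* if $D\in Q$ and $D\to D'$ imply $D'\in Q$. The following standard fact, proved in the Appendix, gives the "only if" parts of both theorems.

**Proposition 2.1.** *For every OMQ $O$, both $\mathit{ans}(O)$ and $\mathit{ans}_{\mathsf{fin}}(O)$ are closed under homomorphisms. The former is r.e., the latter is co-r.e., and the former is contained in the latter.*

### 2.1 Bounded-treewidth fragments

A rule is *frontier-guarded* if one body atom contains its whole frontier. The other conditions we need are semantic. They quantify over all databases, on any predicates, and over all steps $\langle\rho,h\rangle$ of all derivations. An ontology is:

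- *greedy* if the nulls assigned by $h$ to the frontier, if any, all occur in one previously derived atom;
- *pieceful* if $h$ maps the frontier either entirely to constants or into the terms of one previously derived atom;
- *covered* if some body atom of $\rho$ contains all the frontier variables that $h$ maps to nulls.

The third notion is introduced here for comparison. Pieceful and covered ontologies are greedy. Greedy ontologies belong to $\mathsf{bts}$, the class of ontologies whose chase has finite treewidth on every database.

## 3 Gated rewriting

From an OMQ $(\mathcal S,\Sigma,q)$ we build an ontology $\Sigma^g$ with two properties: it is pieceful, and it has the same finite-model answers as $\Sigma$ on $\mathcal S$-databases.

### 3.1 Overview

Consider $D=\{\mathit{start}(c)\}$ and the rules
$$\mathit{start}(X)\to\exists Y\,\mathit{less}(X,Y),\qquad \mathit{less}(X,Y)\to\exists Z\,\mathit{less}(Y,Z),$$
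together with transitivity of $\mathit{less}$. The query $\exists X\,\mathit{less}(X,X)$ holds in every finite model. It fails in the chase, which has infinite treewidth.

We first disable these rules on nulls. A new predicate $\mathit{Dom}$ marks the database constants, and a rule may fire only on marked terms. The chase then stops after deriving $\mathit{less}(c,n_1)$.

To restore the rules in finite models, we also derive $E(c,n_1)$ and add five fixed rules:

$$\begin{array}{ll}
(p_1)& E(X,Y)\to\exists Z\,E(Y,Z)\\
(p_2)& E(X,Y)\to \mathit{Eq}(Y,Y)\\
(p_3)& E(X,Y),\,E(X',Y'),\,\mathit{Eq}(Y,Y')\to \mathit{Eq}(X,X')\\
(p_4)& \mathit{Dom}(X),\,\mathit{Eq}(X,X')\to \mathit{Dom}(X')\\
(p_5)& E(X,Y),\,\mathit{Dom}(Y)\to \mathit{Dom}(X)
\end{array}$$

The chase grows an infinite $E$-path $c,n_1,n_2,\dots$, on which $\mathit{Eq}$ is the identity. No null is ever marked.

Following Amendola, Leone and Manna, split $(p_3)$ into cases according to which variables are constants and which are equal. On any database, the chase uses only the cases in which all variables are constants, or $X=X'$ and $Y=Y'$. These are the active cases, and they are propositional or guarded once constants have been compiled away. All other cases are harmless.

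However, a finite model must fold the path, and the fold activates a harmless case. Suppose, for example, that it contains $E(c,n_1)$, $E(n_1,n_2)$ and $E(n_2,n_1)$. Then $(p_2)$ and $(p_3)$ give $\mathit{Eq}(c,n_2)$, rule $(p_4)$ marks $n_2$, and $(p_5)$ marks $n_1$. The original rules now apply to $n_1$. Renaming terms can postpone the fold, but cannot remove it.

### 3.2 Formal construction and properties

Fix an OMQ $(\mathcal S,\Sigma,q)$. For a rule $\rho=\phi\to\exists\mathbf Z\,p(\mathbf X,\mathbf Z)$ of $\Sigma$, let $V_1,\dots,V_k$ be its body variables. Let $\mathbf W$ be its frontier if this is nonempty, and the single variable $V_1$ otherwise. Write $W_1$ for the first variable of $\mathbf W$.

**Definition 3.1 (Gated rewriting).** The ontology $\Sigma^g$ uses fresh predicates $\mathit{Dom}$, $E$, $\mathit{Eq}$ and $H_\rho$ for $\rho\in\Sigma$. It consists of $(p_1)$–$(p_5)$ and the following rules, for all $\rho\in\Sigma$ and $R\in\mathcal S$:

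$$\begin{array}{lll}
(g_1)& \phi,\,\mathit{Dom}(V_1),\dots,\mathit{Dom}(V_k)\to\exists\mathbf Z\,H_\rho(\mathbf W,\mathbf Z)\\
(g_2)& H_\rho(\mathbf W,\mathbf Z)\to p(\mathbf X,\mathbf Z)\\
(g_3)& H_\rho(\mathbf W,\mathbf Z)\to E(W_1,Z)&\text{for each }Z\in\mathbf Z\\
(g_4)& R(X_1,\dots,X_r)\to \mathit{Dom}(X_i)&\text{for }1\le i\le r
\end{array}$$

We first show that the chase of $\Sigma^g$ is well behaved. This includes databases that mention the fresh predicates.

**Proposition 3.1.** *In every derivation with $\Sigma^g$, from any database, $\mathit{Dom}$ holds only for constants. Every step maps the whole rule body either to constants or into the terms of one previously derived atom. In particular, $\Sigma^g$ is pieceful.*

The proof is an induction on derivations and is given in the Appendix. In finite models the situation is different, because marks also travel forward along $E$.

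**Lemma 3.1.** *Let $N$ be a finite instance satisfying $(p_1)$–$(p_5)$. If $\mathit{Dom}(s)$ and $E(s,t)$ belong to $N$, then so does $\mathit{Dom}(t)$.*

*Proof.* By $(p_1)$, there is an infinite sequence $t_0=s,\ t_1=t,\ t_2,\dots$ with $E(t_i,t_{i+1})\in N$ for all $i$. Since $N$ is finite, $t_i=t_j$ for some $1\le i<j$. Rule $(p_2)$ therefore gives $\mathit{Eq}(t_i,t_j)$. Applying $(p_3)$ $i$ times gives $\mathit{Eq}(t_0,t_{j-i})$, and $(p_4)$ gives $\mathit{Dom}(t_{j-i})$. Finally, $j-i-1$ applications of $(p_5)$ give $\mathit{Dom}(t_1)$. ∎

**Theorem 3.1.** *For every $\mathcal S$-database $D$, we have $D\cup\Sigma\models_{\mathsf{fin}}q$ if, and only if, $D\cup\Sigma^g\models_{\mathsf{fin}}q$.*

*Proof.* Let $M$ be a finite countermodel for $\Sigma$ over the original predicates. Make $\mathit{Dom}$, $E$ and $\mathit{Eq}$ true on all tuples over $\mathit{dom}(M)$. Make $H_\rho(\mathbf w,\mathbf z)$ true whenever the corresponding head atom $p(\mathbf x,\mathbf z)$ is in $M$. Rule $(g_1)$ holds because $M$ satisfies $\rho$, and the other rules hold by construction. The original predicates are unchanged, so this is a finite countermodel for $\Sigma^g$.

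Conversely, let $N$ be a finite countermodel for $\Sigma^g$. Let $M$ consist of the atoms of $N$ that use original predicates and have all their terms in $\mathit{Dom}$. By $(g_4)$, $M$ contains $D$.

Consider a trigger for $\rho\in\Sigma$ in $M$. Rule $(g_1)$ provides an atom $H_\rho(\mathbf w,\mathbf z)\in N$ with all of $\mathbf w$ marked. By $(g_3)$ and Lemma 3.1, all of $\mathbf z$ is marked too. By $(g_2)$, the required head atom lies in $M$. Hence $M$ is a finite model of $D\cup\Sigma$. It does not satisfy $q$, since $M\subseteq N$. ∎

### 3.3 Immediate consequences

The following rules, in which $\mathit{Goal}$ is propositional, are used here and in Section 4:

$$\begin{array}{ll}
(o_1)& \mathit{Succ}(N,M)\to \mathit{Le}(M,M)\\
(o_2)& \mathit{Le}(B,N),\,\mathit{Succ}(N,M)\to \mathit{Le}(B,M)\\
(o_3)& \mathit{Succ}(N,M),\,\mathit{Le}(M,N)\to \mathit{Goal}
\end{array}$$

**Lemma 3.2.** *Suppose that an instance satisfies $(o_1)$–$(o_3)$ and contains $\mathit{Le}(e_0,e_0)$ and a finite or infinite sequence of atoms $\mathit{Succ}(e_i,e_{i+1})$. Then it contains $\mathit{Le}(e_i,e_j)$ whenever $i\le j$. If the sequence is infinite and the instance is finite, it contains $\mathit{Goal}$.*

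*Proof.* The first claim follows by induction on $j$. For the second, choose $i<j$ with $e_i=e_j$. Then $\mathit{Le}(e_j,e_{j-1})$ and $\mathit{Succ}(e_{j-1},e_j)$ both hold, so $(o_3)$ applies. ∎

**Theorem 3.2.** *There is a pieceful ontology $\Sigma_0$ with predicates of arity at most two such that deciding $D\cup\Sigma_0\models_{\mathsf{fin}}\mathit{Goal}$, given $D$, is co-r.e.-complete.*

*Proof.* Fix a deterministic two-counter machine for which halting from counter values $(n,0)$ is r.e.-complete (Minsky 1967). In each step it tests both counters for zero, changes state, and changes each counter by at most one. It never decrements zero.

Let $\Sigma$ contain $(o_1)$–$(o_3)$ and, for each non-halting state $s$, the rule $\mathit{St}_s(T)\to\exists U\,\mathit{Succ}(T,U)$. For each instruction leading from $s$ to $s'$, form the body
$$\mathit{St}_s(T),\ \mathit{Succ}(T,U),\ \mathit{Val}_1(T,V_1),\ \mathit{Val}_2(T,V_2).$$
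For each counter $i$, add $\mathit{Zero}(V_i)$ or $\mathit{Succ}(V_i^-,V_i)$ to it, according to the outcome of the test. If counter $i$ is incremented, also add $\mathit{Succ}(V_i,V_i^+)$. This body has three Datalog rules. One derives $\mathit{St}_{s'}(U)$. The other two derive, for $i=1,2$, the appropriate atom among $\mathit{Val}_i(U,V_i^-)$, $\mathit{Val}_i(U,V_i)$ and $\mathit{Val}_i(U,V_i^+)$.

Let $D_n$ describe $[n]$ with its standard $\mathit{Zero}$, $\mathit{Succ}$ and $\mathit{Le}$. Add $\mathit{St}_{s_0}(n)$ for the initial state $s_0$, together with $\mathit{Val}_1(n,n)$ and $\mathit{Val}_2(n,0)$.

Suppose that the machine does not halt from $(n,0)$. By induction on $t$, every model has a $\mathit{Succ}$-sequence $e_0,e_1,\dots$ extending $0,\dots,n$ in which $e_{n+t}$ carries the $t$-th configuration. A counter value $v\le n+t$ is represented by $e_v$. By Lemma 3.2, every finite model contains $\mathit{Goal}$.

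If instead the machine halts after $t$ steps, then $[n+t]$ with the standard relations and these configurations is a finite countermodel.

Now rename the predicates so that those of the database do not occur in heads, and let $\Sigma_0$ be the gated rewriting. Every existential rule of $\Sigma$ has one frontier variable and one existential variable, so all predicates $H_\rho$ have arity at most two. Proposition 3.1 and Theorem 3.1 give hardness, and Proposition 2.1 gives membership. ∎

### 3.4 When harmless rules stay harmless

In the chase, the frontier variables $X,X'$ of $(p_3)$ lie in one atom because they receive the same value. No body atom contains both *variables*. The next result shows that this difference is what defeats the method of active and harmless rules.

We use the finite controllability of frontier-guarded ontologies. It holds because frontier-guarded rules and negated queries belong to guarded negation logic, which has the finite model property (Bárány, ten Cate and Segoufin 2015).

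**Theorem 3.3.** *Every covered ontology is finitely controllable.*

*Proof.* Let $\Sigma$ be covered, let $D\cup\Sigma\not\models q$, and put $C=\mathit{dom}(D)$. *Pack* an atom by recording its constants and their positions in the predicate name, keeping the other terms as arguments. Packing, written $(\cdot)^c$, is a bijection from instances with constants in $C$ to constant-free instances over the packed predicates.

Let $\Sigma^c$ contain the packed form of every rule obtained from a rule of $\Sigma$ by substituting constants of $C$ for some body variables. Define the union $q^c$ in the same way.

A homomorphism into $I$ splits uniquely into such a substitution and a homomorphism into $I^c$. Consequently, $I\models q$ if and only if $I^c\models q^c$, and $I^c\models\Sigma^c$ implies $I\models\Sigma$. If $U$ is the chase of $D\cup\Sigma$, then also $U^c\models\Sigma^c$, because every trigger in $U$ has nulls as witnesses.

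Call a rule of $\Sigma^c$ *active* if it is frontier-guarded, and *harmless* otherwise. Since $\Sigma$ is covered, no harmless body maps into $U^c$. Let $q'$ be the union of $q^c$ and all harmless bodies. Then $U^c$ is a countermodel for $q'$ with respect to $D^c$ and the active rules.

By finite controllability there is a finite countermodel $M$, whose terms we may take to be nulls. No harmless body maps into $M$, so $M\models\Sigma^c$. Unpacking $M$ gives a finite model of $D\cup\Sigma$ that does not satisfy $q$. ∎

## 4 Expressive power under finite models

Fix a schema $\mathcal S$ and sets $P\subseteq Q$ of $\mathcal S$-databases. Assume that both are closed under homomorphisms, that $P$ is r.e., and that $Q$ is co-r.e. We construct an ontology $\Sigma_{P,Q}$ for which $\mathit{Goal}$ defines $P$ under arbitrary models and $Q$ under finite models. We use three tools.

*Candidate sequences.* At each time $n$ we have at most one database $A_n$ from $P$ and at most one database $B_n$ from outside $Q$. Membership in the two sets reduces to homomorphism tests against these candidates.

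*Search trees.* The rules perform both tests at time $n$. They derive $\mathit{Goal}$ if $A_n\to D$, and demand time $n+1$ if $D\not\to B_n$. For $D\in Q$ the clock never stops, which forces $\mathit{Goal}$ in finite models.

*Intended models.* The search trees are infinite, but their nodes can be identified with sets of assignments. When the clock stops, this gives a finite countermodel.

### 4.1 Candidate sequences

Take enumerators for $P$ and for the complement of $Q$. Assume that they run forever and write at most one symbol per step. A database completed at step $n$ then has at most $n$ atoms and at most $n$ constants, and we rename its constants into $[n]$.

If the first enumerator completes a database at step $n$, let $A_n$ be this database, listed with repetitions as $n+1$ atoms indexed by $[n]$. Otherwise $A_n$ is undefined. If the second enumerator completes a database at step $n$, let $B_n$ be this database. Otherwise let $B_n=\emptyset$. Since databases are nonempty, closure under homomorphisms gives

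$$D\in P\iff A_n\to D\text{ for some }n,\qquad D\notin Q\iff D\to B_n\text{ for some }n.\tag{1}$$

For each $R\in\mathcal S$, the following relations over $[n]$ are computable in time polynomial in $n$:
$$\mathit{Out}_R^n=\{\mathbf b: R(\mathbf b)\notin B_n\},\qquad \mathit{At}_R^n=\{(j,\mathbf b): R(\mathbf b)\text{ is the }j\text{-th atom of }A_n\}.$$
The second relation is empty when $A_n$ is undefined.

Every such family of relations is computed by a Datalog program from the structure $[n]$ with its minimum, successor and maximum. The program can be obtained effectively from a polynomially clocked machine (Papadimitriou 1985; Abiteboul, Hull and Vianu 1995, Chapter 17). Negated input atoms are unnecessary here, since their complements are Datalog-definable from the successor.

Take one such program for all these relations, with input predicates $\mathit{Zero}^*$, $\mathit{Succ}^*$ and $\mathit{Max}^*$. Add a new first argument $N$ to each of its atoms, and supply its input by the rules
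$$\begin{array}{l}
\mathit{Zero}(B),\,\mathit{Le}(B,N)\to \mathit{Zero}^*(N,B)\\
\mathit{Succ}(B,C),\,\mathit{Le}(C,N)\to \mathit{Succ}^*(N,B,C)\\
\mathit{Le}(N,N)\to \mathit{Max}^*(N,N).
\end{array}$$
Call the resulting program $\Pi$.

**Proposition 4.1.** *On an initial segment of the natural numbers with the standard $\mathit{Zero}$, $\mathit{Succ}$ and $\mathit{Le}$, the program $\Pi$ derives $\mathit{Out}_R(n,\mathbf b)$ exactly for $\mathbf b\in\mathit{Out}_R^n$, and $\mathit{At}_R(n,j,\mathbf b)$ exactly for $(j,\mathbf b)\in\mathit{At}_R^n$. Every homomorphism from this segment to a model of $\Pi$ preserves these atoms.*

*Proof.* The input atoms with first argument $n$ describe exactly $[n]$, and the original program runs separately for each first argument. Datalog derivations are preserved by homomorphisms. ∎

### 4.2 Search trees

The ontology $\Sigma_{P,Q}$ consists of $\Pi$, the rules $(o_1)$–$(o_3)$, and three further groups. Rules mentioning $R$ are included for every $R\in\mathcal S$, of arity $r$.

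The first group starts the clock and builds a tree for each time $N$. Each edge of the tree pairs a database constant with a number at most $N$.

$$\begin{array}{ll}
(s_1)& R(X_1,\dots,X_r)\to \mathit{Adom}(X_i)\qquad(1\le i\le r)\\
(s_2)& \mathit{Adom}(X)\to\exists N\,\mathit{Zero}(N)\\
(s_3)& \mathit{Zero}(N)\to \mathit{Le}(N,N)\\
(s_4)& \mathit{Le}(N,N)\to\exists U\,\mathit{Root}(N,U)\\
(s_5)& \mathit{Root}(N,U)\to \mathit{Node}(N,U)\\
(s_6)& \mathit{Node}(N,U),\,\mathit{Adom}(X),\,\mathit{Le}(B,N)\to\exists V\,\mathit{Ext}(N,U,X,B,V)\\
(s_7)& \mathit{Ext}(N,U,X,B,V)\to \mathit{Node}(N,V)\\
(s_8)& \mathit{Ext}(N,U,X,B,V)\to \mathit{Has}(N,V,X,B)\\
(s_9)& \mathit{Ext}(N,U,X,B,V),\,\mathit{Has}(N,U,Y,C)\to \mathit{Has}(N,V,Y,C)
\end{array}$$

Write $\mathit{Has}(N,U,\mathbf X,\mathbf B)$ for the conjunction of the atoms $\mathit{Has}(N,U,X_i,B_i)$ with $1\le i\le r$. The second group refutes $D\to B_n$ and then advances the clock.

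$$\begin{array}{ll}
(r_1)& R(\mathbf X),\,\mathit{Has}(N,U,\mathbf X,\mathbf B),\,\mathit{Out}_R(N,\mathbf B)\to \mathit{Fail}(N,U)\\
(r_2)& \mathit{Zero}(B),\,\mathit{Ext}(N,U,X,B,V),\,\mathit{Fail}(N,V)\to \mathit{Tried}(N,U,X,B)\\
(r_3)& \mathit{Tried}(N,U,X,B),\,\mathit{Succ}(B,C),\,\mathit{Ext}(N,U,X,C,V),\,\mathit{Fail}(N,V)\to \mathit{Tried}(N,U,X,C)\\
(r_4)& \mathit{Tried}(N,U,X,N)\to \mathit{Fail}(N,U)\\
(r_5)& \mathit{Root}(N,U),\,\mathit{Fail}(N,U)\to\exists M\,\mathit{Succ}(N,M)
\end{array}$$

The third group verifies $A_n\to D$. It selects nodes that describe functions from $[n]$ to $\mathit{dom}(D)$ and checks the atoms of $A_n$ one at a time.

$$\begin{array}{ll}
(a_1)& \mathit{Root}(N,U),\,\mathit{Zero}(B),\,\mathit{Ext}(N,U,X,B,V)\to \mathit{Map}(N,V,B)\\
(a_2)& \mathit{Map}(N,U,B),\,\mathit{Succ}(B,C),\,\mathit{Ext}(N,U,X,C,V)\to \mathit{Map}(N,V,C)\\
(a_3)& \mathit{At}_R(N,J,\mathbf B),\,R(\mathbf X),\,\mathit{Has}(N,U,\mathbf X,\mathbf B)\to \mathit{Ok}(N,U,J)\\
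(a_4)& \mathit{Map}(N,U,N),\,\mathit{Zero}(J),\,\mathit{Ok}(N,U,J)\to \mathit{Done}(N,U,J)\\
(a_5)& \mathit{Done}(N,U,J),\,\mathit{Succ}(J,K),\,\mathit{Ok}(N,U,K)\to \mathit{Done}(N,U,K)\\
(a_6)& \mathit{Done}(N,U,N)\to \mathit{Goal}
\end{array}$$

**Lemma 4.1.** *Let $D\in Q$ and let $I$ be a model of $D\cup\Sigma_{P,Q}$. If $I$ is finite, or if $D\in P$, then $\mathit{Goal}\in I$.*

*Proof.* We construct terms $e_0,e_1,\dots$, not necessarily distinct, with $\mathit{Zero}(e_0)$ and $\mathit{Succ}(e_n,e_{n+1})$. Rules $(s_1)$–$(s_3)$ provide $e_0$ and $\mathit{Le}(e_0,e_0)$.

Suppose that $e_0,\dots,e_n$ have been chosen. By Lemma 3.2, the map $b\mapsto e_b$ is a homomorphism from the standard segment $[n]$ to $I$. By Proposition 4.1, $I$ contains the images of the $\mathit{Out}$ and $\mathit{At}$ atoms for time $n$.

Using $(s_4)$–$(s_7)$, choose a term $u_w$ for every finite sequence $w$ over $\mathit{dom}(D)\times[n]$ such that
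$$\mathit{Root}(e_n,u_\varepsilon)\in I\quad\text{and}\quad \mathit{Ext}(e_n,u_w,x,e_b,u_{w(x,b)})\in I.$$
By $(s_8)$ and $(s_9)$, $\mathit{Has}(e_n,u_w,x,e_b)$ holds for every pair $(x,b)$ in $w$.

List $\mathit{dom}(D)$ as $x_1,\dots,x_k$. We claim that $\mathit{Fail}(e_n,u_w)$ holds for every $w=(x_1,b_1)\cdots(x_i,b_i)$, and prove it by downward induction on $i$.

For $i=k$, the assignment $x_j\mapsto b_j$ is not a homomorphism to $B_n$, by (1). Hence $(r_1)$ applies. For $i<k$, the induction hypothesis gives failure at $u_{w(x_{i+1},b)}$ for all $b\in[n]$. Rules $(r_2)$ and $(r_3)$ give $\mathit{Tried}(e_n,u_w,x_{i+1},e_n)$, and $(r_4)$ gives failure at $u_w$.

The case $i=0$ and rule $(r_5)$ now provide $e_{n+1}$. The sequence is therefore infinite. If $I$ is finite, Lemma 3.2 gives $\mathit{Goal}$.

If $D\in P$, then (1) provides an $n$ and a homomorphism $g$ from $A_n$ to $D$. Extend $g$ arbitrarily to $[n]$ and put $w=(g(0),0)\cdots(g(n),n)$. In the tree for time $n$, rules $(a_1)$ and $(a_2)$ give $\mathit{Map}(e_n,u_w,e_n)$. Rule $(a_3)$ gives $\mathit{Ok}(e_n,u_w,e_j)$ for every $j\in[n]$. Rules $(a_4)$–$(a_6)$ then give $\mathit{Goal}$. ∎

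### 4.3 Intended models

**Lemma 4.2.** *If $D\notin P$, then $D\cup\Sigma_{P,Q}$ has a model $M_D$ without $\mathit{Goal}$ whose $\mathcal S$-atoms are exactly those of $D$. If $D\notin Q$, this model is finite.*

*Proof.* Let $m$ be the least $n$ with $D\to B_n$, and let $m=\infty$ if there is none. By (1), $m$ is finite exactly when $D\notin Q$.

The nulls of $M_D$ are the natural numbers $n\le m$ and, as separate objects, the sets $u\subseteq\mathit{dom}(D)\times[n]$ for these $n$. There are finitely many if $m$ is finite.

Include $D$ and interpret $\mathit{Adom}$ as $\mathit{dom}(D)$. Give $\mathit{Zero}$, $\mathit{Succ}$ and $\mathit{Le}$ their standard meaning on the numbers, and add the atoms derived from them by $\Pi$. For each number $n$, each $u\subseteq\mathit{dom}(D)\times[n]$, each $x\in\mathit{dom}(D)$ and each $b\in[n]$, include:

- $\mathit{Root}(n,\emptyset)$, $\mathit{Node}(n,u)$ and $\mathit{Ext}(n,u,x,b,u\cup\{(x,b)\})$;
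- $\mathit{Has}(n,u,x,b)$ if $(x,b)\in u$;
- $\mathit{Fail}(n,u)$ if $u$ is not contained in the graph of any homomorphism from $D$ to $B_n$;
- $\mathit{Tried}(n,u,x,b)$ if $\mathit{Fail}(n,u\cup\{(x,c)\})$ holds for all $c\le b$;
- $\mathit{Map}(n,u,b)$ if $u=\{(g(c),c):c\le b\}$ for some function $g:[b]\to\mathit{dom}(D)$.

Let $\mathit{Ok}$ and $\mathit{Done}$ be the least relations satisfying $(a_3)$–$(a_5)$.

The program $\Pi$ and the rules $(o_1)$, $(o_2)$, $(s_1)$–$(s_9)$, $(r_2)$, $(r_3)$ and $(a_1)$–$(a_5)$ hold by construction. The body of $(o_3)$ has no match. Four rules remain.

For $(r_1)$, suppose that $u$ is contained in the graph of a homomorphism $f$ from $D$ to $B_n$. A match of the body would give $R(\mathbf x)\in D$ and $f(\mathbf x)\in\mathit{Out}_R^n$, which is impossible. So every match has $\mathit{Fail}(n,u)$.

For $(r_4)$, if $u$ is contained in the graph of such an $f$, then so is $u\cup\{(x,f(x))\}$. Hence $\mathit{Tried}(n,u,x,n)$ does not hold.

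For $(r_5)$, the atom $\mathit{Fail}(n,\emptyset)$ means $D\not\to B_n$. This implies $n<m$, so $n+1$ is available.

For $(a_6)$, an atom $\mathit{Done}(n,u,n)$ requires $\mathit{Map}(n,u,n)$ and $\mathit{Ok}(n,u,j)$ for all $j\in[n]$. The first condition says that $u$ describes a function $g:[n]\to\mathit{dom}(D)$. By Proposition 4.1, the second says that $A_n$ is defined and that $g$ maps each of its atoms into $D$. By (1), this contradicts $D\notin P$. So the body of $(a_6)$ has no match. ∎

### 4.4 The main result

*Proof of Theorem 1.2.* The conditions are necessary by Proposition 2.1. For sufficiency, let $O=(\mathcal S,\Sigma_{P,Q},\mathit{Goal})$. Since $P\subseteq Q$, Lemmas 4.1 and 4.2 give $\mathit{ans}(O)=P$ and $\mathit{ans}_{\mathsf{fin}}(O)=Q$. ∎

We now combine this construction with the gated rewriting.

**Theorem 4.1.** *Let $P$ be definable in Datalog, and let $Q\supseteq P$ be co-r.e. and closed under homomorphisms. There is an OMQ $O$ with a pieceful ontology such that $\mathit{ans}(O)=P$ and $\mathit{ans}_{\mathsf{fin}}(O)=Q$. It can be computed from a program for $P$ and an enumerator for the complement of $Q$.*

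*Proof.* Take a Datalog program $\Pi_P$ that derives $\mathit{Goal}$ exactly on $P$ and whose other intensional predicates are fresh. Add an $\mathit{Adom}$ atom to any body that has no variable. Put $\Sigma=\Sigma_{\emptyset,Q}\cup\Pi_P$ and $O=(\mathcal S,\Sigma^g,\mathit{Goal})$. All steps of this construction are effective, and $\Sigma^g$ is pieceful by Proposition 3.1.

If $D\in Q$, Lemma 4.1 gives $D\cup\Sigma\models_{\mathsf{fin}}\mathit{Goal}$. If $D\notin Q$, take the finite model $M_D$ of $\Sigma_{\emptyset,Q}$ and close it under $\Pi_P$. Its $\mathcal S$-atoms are those of $D\notin P$, so $\mathit{Goal}$ is not added. Theorem 3.1 now gives $\mathit{ans}_{\mathsf{fin}}(O)=Q$.

In the chase of $D\cup\Sigma^g$, rule $(g_1)$ fires exactly on those matches of original bodies that use only constants. This follows from $(g_4)$ and Proposition 3.1. Thus $\Pi_P$ runs as usual.

Among the rules of $\Sigma_{\emptyset,Q}$, only $(s_1)$ and $(s_2)$ fire. Indeed, they derive only $\mathit{Adom}$ atoms and $\mathit{Zero}$ atoms on nulls, and every other body needs an atom on constants with a predicate outside $\mathcal S\cup\{\mathit{Adom}\}$. Hence the chase contains $\mathit{Goal}$ exactly when $D\in P$. ∎

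Theorem 1.1 follows from Proposition 2.1, Theorem 4.1 with $P=\emptyset$, and Theorem 3.2.

The effectiveness of Theorem 4.1 also determines how hard it is to recognize finite controllability.

**Corollary 4.1.** *Deciding whether an OMQ is finitely controllable is $\Pi^0_2$-complete. Hardness holds for OMQs with pieceful ontologies.*

*Proof.* Finite controllability says that every database is in $\mathit{ans}(O)$ or outside $\mathit{ans}_{\mathsf{fin}}(O)$. Both alternatives are r.e., which gives membership.

For hardness, let the schema have one binary predicate, and let $P$ consist of the databases with a directed cycle. Given a Turing machine $T$, let $Q_T$ contain $P$ and every database having a directed walk of some length $n\ge1$ on which $T$, with input $n$, does not halt.

The set $Q_T$ is closed under homomorphisms. Its complement is r.e., uniformly in $T$, because an acyclic database has only finitely many walk lengths. Moreover, $Q_T=P$ exactly when $T$ halts on every positive input. This is a $\Pi^0_2$-complete condition, and Theorem 4.1 completes the reduction. ∎

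## 5 Related work

The closest result is the pieceful counterexample to finite controllability of Ostropolski-Nalewaja and Thomazo (2026). The separation of the two semantics for $\mathsf{bts}$ is theirs, and we claim no novelty for it. The contribution here is that the finite semantics of *every* ontology can be simulated within this class, together with the resulting undecidability and expressiveness theorems.

Compiling constants into predicates and separating active from harmless rules are ideas of Amendola, Leone and Manna (2017). Theorem 3.3 is a direct application of their method, with frontier-guarded rules as the active part. The gated rewriting illustrates its limit: a rule can be harmless because of an equality that holds in the chase and cannot hold throughout a finite model.

Lemma 3.1 is a Datalog version of the cycle reversal familiar from functional and unary inclusion dependencies (Cosmadakis, Kanellakis and Vardi 1990). Rosati (2011) showed that keys and foreign keys have decidable unrestricted query answering and undecidable finite query answering. Our ontologies have no keys or other equality-generating dependencies. The use of an irreflexive order to turn non-halting into the absence of finite countermodels is standard.

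Rudolph and Thomazo (2015) proved that, under arbitrary models, existential rules define exactly the r.e. properties closed under homomorphisms. This is the case of Theorem 1.2 in which $Q$ contains all databases. Bourgaux et al. (2021) captured the decidable such properties by rules with a terminating standard chase, which implies the case $P=Q$.

We borrow from these two works the simulation of universal branching by a tree of nulls. The representation of sets by nulls also appears in Carral et al. (2019). Testing homomorphisms against enumerated candidates lets us avoid guessing an order or a complement for the database, and makes the finite countermodels explicit.

## 6 Conclusion

Bounded treewidth of the chase puts no restriction on finite model reasoning. Under finite models, pieceful ontologies are exactly as expressive as arbitrary existential rules, and both capture the co-r.e. properties closed under homomorphisms. This remains true for pieceful ontologies that never entail the query under arbitrary models. Finite controllability survives, on the other hand, when the null-valued frontier variables of each trigger occur together in a body atom.

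Two questions remain. Our undecidability proof uses binary predicates, whereas the expressiveness construction needs higher arities; we do not know what binary pieceful ontologies can define. It would also be useful to find syntactic classes between covered and greedy ontologies that lose finite controllability but retain decidable finite model reasoning.

## Appendix

### Formal proofs

*Proof of Proposition 2.1.* The inclusion is immediate. Entailment is r.e. by the completeness of first-order logic. The failure of finite entailment is r.e. because finite countermodels can be enumerated and checked.

For closure under homomorphisms, let $h$ witness $D\to D'$, and let $M'$ be a countermodel for $D'$. Take a fresh null $n_t$ for each $t\in\mathit{dom}(M')$, and extend $h$ by $h(n_t)=t$. Let $M$ contain every atom over $\mathit{dom}(D)$ and these nulls whose image under $h$ belongs to $M'$.

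Then $D\subseteq M$. Every trigger in $M$ maps to a trigger in $M'$, whose witnesses lift to $M$ because $h$ is onto. Hence $M$ is a model. A match of $q$ in $M$ would map to one in $M'$, so $M$ is a countermodel for $D$. It is finite whenever $M'$ is. ∎

*Proof of Proposition 3.1.* We show that every instance in a derivation has the following properties.

1. Atoms over $\mathcal S\cup\{\mathit{Dom}\}$ contain only constants.
2. Each $H_\rho$ atom contains only constants and nulls created with that atom. Its $\mathbf W$-positions contain constants.
3. If $E(s,t)$ holds and $t$ is a constant, then so is $s$. For each null $t$, there is at most one $s$ with $E(s,t)$.
4. If $\mathit{Eq}(s,t)$ holds, then $s=t$ or both terms are constants.

All four hold in a database. We check that each step preserves them.

By property 1, rule $(g_1)$ maps its whole body to constants, so it preserves property 2. Rule $(g_2)$ derives none of the predicates mentioned in the four properties. Rule $(g_4)$ marks only constants.

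Only $(g_3)$ and $(p_1)$ derive $E$ atoms. Rule $(g_3)$ uses a constant as source, and $(p_1)$ uses a fresh null as target. This preserves the first part of property 3.

For its second part, consider how a null $t$ was created. If it was created by $(p_1)$, it lies in no $H_\rho$ atom, so it never acquires another predecessor. If it was created by $(g_1)$, it lies in exactly one $H_\rho$ atom. Its only possible predecessor is then the first term of that atom.

Rule $(p_2)$ preserves property 4. In an application of $(p_3)$, property 4 leaves two cases. Either $Y,Y'$ are mapped to constants, and so are $X,X'$ by property 3. Or $Y,Y'$ are mapped to the same null, and $X,X'$ are mapped to its unique predecessor. Property 4 is preserved in both cases. In the second, all terms of the body occur in one derived $E$ atom.

Rule $(p_4)$ maps its body to constants by properties 1 and 4. Rule $(p_5)$ does so by properties 1 and 3. Both therefore preserve property 1.

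We have seen that $(g_1)$, $(p_3)$, $(p_4)$ and $(p_5)$ map their bodies as the proposition requires. Every other rule has a single body atom, which is mapped to a database atom or to a previously derived one. ∎
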